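\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{shuffle}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{subsection}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\PM}{\mathbf{PM}}
\newcommand{\PMN}{\mathbf{PMN}}
\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\WQSym}{\mathbf{WQSym}}
\newcommand{\PQSym}{\mathbf{PQSym}}
\newcommand{\MQSym}{\mathbf{MQSym}}
\newcommand{\Over}{\mathbin{\diagup}}
\newcommand{\cp}{\operatorname{cp}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Prim}{\operatorname{Prim}}

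\title[A universal Hopf algebra on packed square matrices]
{A universal Hopf algebra \\ on packed square matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheballah, Giraudo, and Maurice equipped the square matrices on
$\{0,\dots,k\}$ having no null row or column with a product and a
coproduct, and stated that these form a Hopf algebra. We show that the
two operations are not compatible, the first failure occurring in
size~$6$. We then correct the coproduct, keeping the basis and the
product. Over every commutative ring, we obtain a bigraded Hopf algebra
which is free, cofree, self-dual, and bidendriform. We determine all its
graded Hopf subalgebras and quotients up to isomorphism, over any field
and, for the gradation by size, over the integers. Finally, every free
graded connected Hopf algebra of finite type embeds into it, and every
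cofree one is a quotient of it, after a change of gradation.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Shuffling and deconcatenating permutations gives the Hopf algebra
$\FQSym$ of Malvenuto and Reutenauer~\cite{MR95}. It is free, cofree,
self-dual, and bidendriform~\cite{DHT02,Foi07}. It has been extended to
many larger families of objects, among them packed words
($\WQSym$, see~\cite{BZ09}), parking functions ($\PQSym$, \cite{NT07}),
integer matrices ($\MQSym$, \cite{DHT02}), colored
permutations~\cite{NT10}, and uniform block permutations~\cite{AO08}.
\smallskip

Cheballah, Giraudo, and Maurice~\cite{CGM15} proposed an extension
$\PM_k$ indexed by $k$-packed matrices. The product shuffles columns,
and the coproduct cuts a matrix into two parts which become square once
their null rows are erased. Their main theorem says that $\PM_k$ is a
bialgebra in characteristic zero. They go on to state that it is free,
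self-dual, and bidendriform, and that it contains Hopf algebras of
colored permutations, uniform block permutations, and alternating sign
matrices. The construction is taken up again in~\cite{Gir17}.
\smallskip

That theorem is false as stated: two nonsquare pieces coming from the
two factors of a product can add up to a square one. We know of no
earlier mention of this. Our first purpose is to prove a correct and
stronger theorem. We remove some terms from the coproduct, and none in
size at most~$5$. All the properties just listed then hold, on the whole
set of $k$-packed matrices and over any commutative ring. The
self-duality can no longer be the transposition of matrices, and we
construct it by a recursion instead of a closed formula.
\smallskip

Our second purpose is to replace the list of known Hopf subalgebras of
$\PM_k$ by a classification. Three earlier results are close to this
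question. Foissy~\cite{Foi12} proved that over a field of characteristic
different from~$2$, a free and cofree Hopf algebra is self-dual and is
determined by its Hilbert series. Andrews, Gagnon, G\'elinas, Schlums,
and Zabrocki~\cite{AGGSZ25} decided by inequalities between dimensions
when one free \emph{cocommutative} complex Hopf algebra is a subalgebra
or a quotient of another. Yu and Zhou~\cite{YZ26} proved that over a
field, Hopf subalgebras of a free connected graded Hopf algebra are free.
We show that in a free and cofree Hopf algebra over any field, freeness
and the obvious bound on primitive elements are the only obstructions
to an embedding. For $\PM_k$ graded by size, the corresponding criterion
holds over $\Z$ and over all Noetherian rings of dimension less than
$k^4+4k^3$. It does not hold over all rings. The method is Foissy's
construction of Hopf pairings degree by degree, combined with a lifting
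lemma for generators of modules.
\smallskip

The text has three parts. Section~\ref{sec:packed} contains the
counterexample and the new coproduct (Theorem~\ref{thm:hopf}). In
Section~\ref{sec:alg} we prove freeness, cofreeness, self-duality, and
the bidendriform relations (Theorems~\ref{thm:free}, \ref{thm:dual},
and~\ref{thm:bidend}). Section~\ref{sec:related} classifies Hopf
subalgebras and quotients (Theorems~\ref{thm:field} and~\ref{thm:ring}).
It follows that, over a principal ideal domain, every cofree correction
of the coproduct is isomorphic to ours. We then find the exact bound on
the dimension of the ground ring for $\Q$-algebras and $k\geq2$, and we
end with an embedding theorem which has no hypothesis on the ring or on
the growth of the dimensions (Theorem~\ref{thm:universal}).

\section{Packed matrices}\label{sec:packed}

\subsection{Definitions}
Throughout, $\K$ is a nonzero commutative ring and $k\geq1$. We keep the
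vocabulary of~\cite{CGM15}. A \emph{$k$-packed matrix} of \emph{size} $n$
is an $n\times n$ matrix on $\{0,\dots,k\}$ with no null row and no null
column. The \emph{compression} $\cp(M)$ of a matrix is what remains after
erasing its null rows and columns. We write $M^T$ for the transpose of
$M$, and $M_1\Over M_2$ for the block diagonal matrix with $M_1$ at the
top left and $M_2$ at the bottom right. A nonempty $k$-packed matrix is
\emph{connected} if it is not $M_1\Over M_2$ for two nonempty $k$-packed
matrices.
\medskip

Let $\PM_k$ be the free $\K$-module with basis $(\FF_M)$, where $M$ runs
over the $k$-packed matrices. It is bigraded by the size and the number
of nonzero entries. We write $\PMN_k$ when it is graded by the size
alone. Let $M_1\shuffle M_2$ be the set of matrices obtained from
$M_1\Over M_2$ by shuffling the columns coming from $M_1$ with those
coming from $M_2$. Distinct shuffles give distinct matrices. The product
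\begin{equation}
  \FF_{M_1}\cdot\FF_{M_2}:=\sum_{M\in M_1\shuffle M_2}\FF_M
\end{equation}
is associative, as the shuffle of words is, and its unit is
$1=\FF_\emptyset$.
\medskip

A \emph{cut} of $M$ is a factorization $M=[L\,|\,R]$ into its first
columns and its remaining columns, such that no row is nonzero in both
$L$ and $R$. It is \emph{trivial} if $L$ or $R$ has no column, and
\emph{square} if $\cp(L)$ and $\cp(R)$ are square. By
\cite[Lemma~1.1]{CGM15}, the square cuts are the column decompositions
of that paper, whose coproduct is therefore
\begin{equation}
  \Delta_0(\FF_M):=\sum_{[L|R]\text{ square cut of }M}
  \FF_{\cp(L)}\otimes\FF_{\cp(R)}.
\end{equation}
Directly from the definitions,
\begin{equation}\label{eq:transpose}
  \FF_{M_1}\otimes\FF_{M_2}\text{ occurs in }\Delta_0(\FF_M)
  \quad\Longleftrightarrow\quad M^T\in M_1^T\shuffle M_2^T.
\end{equation}

\subsection{A counterexample}
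The following statement contradicts \cite[Theorem~1.3]{CGM15}.

\begin{Proposition}\label{prop:false}
For every $k$ and every $\K$, the map $\Delta_0$ is not an algebra
morphism.
\end{Proposition}
\begin{proof}
Consider
\begin{equation}\label{eq:PN}
P:=\begin{bmatrix}1&1&0\\0&0&1\\0&0&1\end{bmatrix},\qquad
P^T=\begin{bmatrix}1&0&0\\1&0&0\\0&1&1\end{bmatrix},\qquad
N:=\left[\begin{array}{ccc|ccc}
1&1&0&0&0&0\\0&0&0&1&0&0\\0&0&0&1&0&0\\
0&0&1&0&0&0\\0&0&1&0&0&0\\0&0&0&0&1&1
\end{array}\right].
\end{equation}
The only nontrivial cut of $P$ comes after two columns, and that of
$P^T$ after one column. Neither is square. Hence $\FF_P$ and $\FF_{P^T}$
are primitive for $\Delta_0$, and the coefficient of
$\FF_P\otimes\FF_{P^T}$ in $\Delta_0(\FF_P)\,\Delta_0(\FF_{P^T})$ is $1$.

A cut of a matrix of $P\shuffle P^T$ restricts to cuts of $P$ and $P^T$.
If it has three columns on the left, these are the columns of $P$, or
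those of $P^T$, or two columns of $P$ and one of $P^T$. The first case
gives $\FF_P\otimes\FF_{P^T}$ once, and the second never. The third gives
it exactly once, for the cut of $N$ drawn in~\eqref{eq:PN}. So its
coefficient in $\Delta_0(\FF_P\cdot\FF_{P^T})$ is~$2$.
\end{proof}

The proof in~\cite{CGM15} assumes that a square cut of a shuffle
restricts to square cuts of both factors. This is what fails for $N$.

\subsection{Hopf algebra structure}
Regard $M$ as a bipartite graph whose vertices are the rows and the
columns, and whose edges are the nonzero entries. The \emph{components}
of $M$ are the submatrices, possibly rectangular, given by the connected
components of this graph. A connected matrix in the above sense may have
several components. The \emph{defect} of a component is its number of
columns minus its number of rows. We call $M$ \emph{balanced} if all its
components are square.
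\medskip

List the nonsquare components of a $k$-packed matrix $M$ in the order of
their topmost rows, from top to bottom. Their defects add up to $0$.
Break the list each time the partial sum of the defects returns to~$0$.
The union of the components of one piece of the list is a \emph{block}
of $M$. Each square component is also a block, by itself. Thus every
block has as many rows as columns. For example, the defects for the
matrix $N$ of~\eqref{eq:PN} are $1,-1,-1,1$, so $N$ has two blocks, on
the rows $\{1,2,3\}$ and $\{4,5,6\}$.

\begin{Lemma}\label{lem:blocks}
\begin{enumerate}
\item The blocks of $M\in M_1\shuffle M_2$ are those of $M_1$ together
with those of $M_2$.
\item A union $U$ of blocks of $M$ forms a $k$-packed submatrix, whose
blocks are the blocks of $M$ contained in $U$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Each piece of a list has total defect $0$, and none of its nonempty
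proper prefixes has. So any concatenation of such pieces breaks into
these same pieces. In~(1), the rows of $M_1$ lie above those of $M_2$,
so that the list of $M$ is the list of $M_1$ followed by that of $M_2$.
In~(2), the list of $U$ is obtained from that of $M$ by deleting whole
pieces.
\end{proof}

A cut $[L\,|\,R]$ is \emph{admissible} if the columns of each block lie
all in $L$ or all in $R$. Admissible cuts are square. From now on,
$\PM_k$ carries the coproduct
\begin{equation}
  \Delta(\FF_M):=\sum_{[L|R]\text{ admissible cut of }M}
  \FF_{\cp(L)}\otimes\FF_{\cp(R)}.
\end{equation}
The cut of $N$ drawn in~\eqref{eq:PN} is not admissible.

\begin{Theorem}\label{thm:hopf}
Over any commutative ring, $(\PM_k,\cdot,\Delta)$ is a connected bigraded
Hopf algebra.
\end{Theorem}
\begin{proof}
Both operations respect the bigradation, and the trivial cuts give the
counit axiom. By Lemma~\ref{lem:blocks}(2), both
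$(\Delta\otimes I)\Delta(\FF_M)$ and $(I\otimes\Delta)\Delta(\FF_M)$ are
the sum of the $\FF_{\cp(L_1)}\otimes\FF_{\cp(L_2)}\otimes\FF_{\cp(L_3)}$
over the factorizations $M=[L_1|L_2|L_3]$ which split no block. Hence
$\Delta$ is coassociative.

Let $M\in M_1\shuffle M_2$. A factorization $M=[L\,|\,R]$ restricts to
factorizations $M_i=[L_i\,|\,R_i]$. By Lemma~\ref{lem:blocks}(1), the
former is an admissible cut if and only if the latter two are. Once
these are fixed, choosing $M$ amounts to choosing a shuffle of the
columns of $L_1$ and $L_2$, and a shuffle of those of $R_1$ and $R_2$.
These two shuffles are exactly
\begin{equation}\label{eq:bij}
  \cp(L)\in\cp(L_1)\shuffle\cp(L_2)\qquad\text{and}\qquad
  \cp(R)\in\cp(R_1)\shuffle\cp(R_2).
\end{equation}
We obtain a bijection between the terms of
$\Delta(\FF_{M_1}\cdot\FF_{M_2})$ and those of
$\Delta(\FF_{M_1})\,\Delta(\FF_{M_2})$. Finally, a connected graded
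bialgebra has an antipode.
\end{proof}

\begin{Proposition}\label{prop:agree}
One has $\Delta(\FF_M)=\Delta_0(\FF_M)$ if $M$ is balanced, or has size
at most $5$, or has at most $7$ nonzero entries.
\end{Proposition}
\begin{proof}
A cut never splits a component. So a square cut which is not admissible
has a nonsquare component on each side. As each side has total defect
$0$, it has at least two of them. A nonsquare component has at least
three vertices and two edges. Each side thus has size at least $3$ and
at least $4$ nonzero entries.
\end{proof}

By the proof of Proposition~\ref{prop:false}, no coproduct compatible
with the product agrees with $\Delta_0$ up to size $6$, or up to $8$
nonzero entries.
\medskip

We shall need other gradations. Give each possible component a nonzero
weight in $\N^e$, and give each matrix the sum of the weights of its
components. Suppose that only finitely many $k$-packed matrices have any
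given weight. Since shuffles and cuts preserve components, this grades
the Hopf algebra $\PM_k$. We call it a \emph{gradation by weights}. The
size and the bigradation are examples.

\section{Algebraic properties}\label{sec:alg}

A \emph{graded Hopf algebra} is from now on a Hopf algebra
$A=\bigoplus_{d\in\N^e}A_d$ with $A_0=\K$ and all $A_d$ finitely
generated and projective. The \emph{total degree} $|d|$ is the sum of the
coordinates of $d$. We denote by $A^\star$ the graded dual, by $A^+$ the
augmentation ideal, and by $Q(A):=A^+/(A^+)^2$ the module of
indecomposables. We say that $A$ is \emph{free} if it is the tensor
algebra $T(V)$ of a graded submodule $V\subseteq A^+$, and \emph{cofree}
if $A^\star$ is free. An \emph{embedding} is a graded Hopf morphism which
is split injective in each degree, that is, whose transpose is onto.
By Nakayama's lemma, a map between finitely generated projective modules
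is split injective if and only if it is injective modulo every maximal
ideal. ``Generated by $r$ elements'' always means by at most $r$.

\subsection{Freeness and cofreeness}
The algebra structure has not been changed, and its freeness is
\cite[Theorem~2.4]{CGM15}. The same kind of triangularity also applies
to the new coproduct. Let $(\FF^\star_M)$ be the basis dual to $(\FF_M)$.

\begin{Theorem}\label{thm:free}
For any gradation by weights, $\PM_k$ is freely generated by the $\FF_M$
with $M$ connected, and $\PM_k^\star$ is freely generated by the
$\FF^\star_M$ with $M$ connected. In particular, $\PM_k$ is free and
cofree.
\end{Theorem}
\begin{proof}
Let $\inv(M)$ be the number of pairs $i<j$ such that the topmost nonzero
entry of column $i$ is strictly lower than that of column $j$. For
$M\in M_1\shuffle M_2$ we have $\inv(M)\geq\inv(M_1)+\inv(M_2)$, with
equality exactly when $M=M_1\Over M_2$. Every $k$-packed matrix has a
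unique factorization $M=M_1\Over\cdots\Over M_r$ into connected matrices.
The product $\FF_{M_1}\cdots\FF_{M_r}$ is then $\FF_M$ plus terms of the
same degree with larger $\inv$. These products therefore form a basis.

Next, $\FF^\star_{M_1}\cdot\FF^\star_{M_2}$ is the sum of the
$\FF^\star_M$ such that $\FF_{M_1}\otimes\FF_{M_2}$ occurs in
$\Delta(\FF_M)$. By~\eqref{eq:transpose}, all these $M$ satisfy
$M^T\in M_1^T\shuffle M_2^T$. By Lemma~\ref{lem:blocks}(1),
$M_1\Over M_2$ is one of them. The same argument applies with
$\inv(M^T)$ in place of $\inv(M)$.
\end{proof}

Let $g_{k,n}$ be the number of connected $k$-packed matrices of size $n$.
If $\mathcal{H}_k(t)$ is the Hilbert series of $\PMN_k$, then
$\sum_n g_{k,n}t^n=1-1/\mathcal{H}_k(t)$. For $k=1$ these numbers begin
with $1,6,252,40944$ \cite{CGM15}, and in general $g_{k,1}=k$ and
$g_{k,2}=k^4+4k^3+k^2$.

If $M$ has a single component, then $M$ is connected, and both $\FF_M$
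and $\FF^\star_M$ are primitive. There are $k^4+4k^3$ such matrices of
size $2$. In size $n$ there are at least
\begin{equation}\label{eq:count}
  k^{2n-1}(k+1)^{(n-1)^2},
\end{equation}
as one sees by taking no zero in the first row or in the first column.

\subsection{Self-duality}
By~\eqref{eq:transpose}, if $\FF_M\mapsto\FF^\star_{M^T}$ were a
self-duality for some coproduct on the algebra $\PM_k$, this coproduct
would be $\Delta_0$. So \cite[Proposition~2.5]{CGM15} cannot be saved
with the same map. We use instead a general construction, which will
serve again in Section~\ref{sec:related}.

\subsubsection{Hopf subalgebras of free Hopf algebras}
Over a field, a graded Hopf subalgebra $B$ of a free graded Hopf algebra
$H=T(V)$ is free. This is a case of \cite[Theorem~A]{YZ26}. It also
follows from \cite[Theorem~4.4]{MM65}, by which $H$ is a free $B$-module:
then $0\to H\otimes V\to H\to\K\to0$ is a free resolution over $B$, so
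$\operatorname{Tor}_2^B(\K,\K)=0$ and the minimal generators of $B$
satisfy no relation.

\begin{Lemma}\label{lem:inj}
Let $\phi:A\to H$ be a morphism of graded Hopf algebras, with $H$ free.
Let $V$ be a finitely generated projective graded module concentrated in
positive total degrees $<m$, and let $j:T(V)\to A$ be a graded algebra
morphism. Suppose that in total degrees $<m$, $j$ is bijective and
$\phi$ is split injective. Then $\phi j$ is split injective in all
degrees.
\end{Lemma}
\begin{proof}
Reducing modulo a maximal ideal, we may assume that $\K$ is a field. The
Hopf subalgebra $\phi(A)$ is then free, hence freely generated by any
graded complement of its decomposables. The map
$\phi j:T(V)\to\phi(A)$ is bijective in total degrees $<m$, so it sends
$V$ isomorphically onto a part of such a complement. It is therefore
injective.
\end{proof}

\begin{Corollary}\label{cor:sub}
Over any $\K$, a graded Hopf algebra which embeds into a free one is
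free, and a graded Hopf algebra which is a quotient of a cofree one is
cofree.
\end{Corollary}
\begin{proof}
Let $A$ embed into a free $H$. Suppose that $V\subseteq A$ has been
chosen in total degrees $<m$ so that $j:T(V)\to A$ is bijective in these
degrees. By Lemma~\ref{lem:inj}, $j$ is split injective. For $|d|=m$,
let $V_d$ be a complement of its image in $A_d$, and continue by
induction. The second statement is dual.
\end{proof}

\subsubsection{Lifting generators}
Let $s\geq0$. We say that $\K$ is \emph{$s$-stable} if the following
holds for all $r>s$: whenever $b\in\K$ and the coordinates of
$x\in\K^r$ together generate the unit ideal, some vector of $x+b\K^r$
belongs to a basis of $\K^r$. This property is weaker for larger $s$.
We use three cases.
\begin{itemize}
\item A field is $0$-stable.
\item A principal ideal domain is $1$-stable. Indeed, a change of basis
gives $x=(a,0,\dots,0)$, and $(a,b,0,\dots,0)$ belongs to a basis.
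\item A Noetherian ring of Krull dimension $\delta<s$ is $s$-stable. This
is Bass's stable range theorem~\cite{Bas64}: for $r\geq\delta+1$ some
vector of $x+b\K^r$ is unimodular, and for $r\geq\delta+2$ every
unimodular vector belongs to a basis.
\end{itemize}
The next lemma is an analogue for modules of Gasch\"utz's lemma on
generators of groups~\cite{Gas55}.

\begin{Lemma}\label{lem:lift}
Let $E'$ be a submodule of a module $E=\K x_1+\dots+\K x_t+E'$. Suppose
either that $E$ is generated by $s$ elements, or that $E$ is generated
by $t+s$ elements and $\K$ is $s$-stable. Then there are
$y_1,\dots,y_{t+s}\in E'$ such that
$x_1+y_1,\dots,x_t+y_t,y_{t+1},\dots,y_{t+s}$ generate $E$.
\end{Lemma}
\begin{proof}
In the first case, take $y_1=\dots=y_t=0$, and let
$y_{t+1},\dots,y_{t+s}\in E'$ be congruent to $s$ generators of $E$
modulo $\sum_i\K x_i$. This also settles the second case for $t=0$, and
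we continue by induction on $t$.

Put $r:=t+s$ and $U:=\K x_2+\dots+\K x_t+E'$. Choose a surjection
$g:\K^r\to E$ and $x\in\K^r$ with $g(x)=x_1$. There are an ideal $J$ and
an isomorphism $E/U\simeq\K/J$ sending the class of $x_1$ to $1$. Lift
the resulting map $\K^r\to\K/J$ to a linear form $a$, and put
$b:=1-a(x)\in J$. Then $b$ and the coordinates of $x$ generate the unit
ideal, and $g(b\K^r)\subseteq U$. By stability, some $z\in x_1+U$ is the
image of a vector of a basis of $\K^r$. Thus $E/\K z$ is generated by
$r-1$ elements.

The module $E/\K z$ is the image of $U$. By induction, there are
$y_2,\dots,y_r\in E'$ such that
$z,x_2+y_2,\dots,x_t+y_t,y_{t+1},\dots,y_r$ generate $E$. Write
$z=x_1+y+\sum_{i=2}^tc_ix_i$ with $y\in E'$, and put
$y_1:=y-\sum_{i=2}^tc_iy_i$. As $z=x_1+y_1+\sum_{i=2}^tc_i(x_i+y_i)$, we
may replace $z$ by $x_1+y_1$.
\end{proof}

\subsubsection{Hopf pairings}
A graded Hopf morphism $\lambda:B\to A^\star$ is the same thing as a
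\emph{Hopf pairing}, that is, a family of bilinear forms
$A_d\times B_d\to\K$ with $\langle1,1\rangle=1$ and
\begin{equation}\label{eq:pairing}
  \langle aa',b\rangle=\langle a\otimes a',\Delta b\rangle,\qquad
  \langle a,bb'\rangle=\langle\Delta a,b\otimes b'\rangle.
\end{equation}
The relations in degree $d$ involve only the forms whose degree is at
most $d$ coordinatewise.

Let $A$ be free. Let $B$ be cofree, and freely generated by a set of
homogeneous elements. Suppose that $r_d$ of these generators have
degree $d$, and that $s_d$ of those $r_d$ are primitive. Consider the
condition
\begin{itemize}
\item[$(C_d)$] either $Q(A^\star)_d$ is generated by $s_d$ elements, or
it is generated by $r_d$ elements and $\K$ is $s_d$-stable.
\end{itemize}

\begin{Proposition}\label{prop:step}
Suppose that forms satisfying~\eqref{eq:pairing} are given in total
degrees $<m$, and that the associated map $\lambda$ is onto in these
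degrees. If $|d|=m$ and $(C_d)$ holds, there is a form on $A_d\times B_d$
which satisfies~\eqref{eq:pairing} and for which
$\lambda:B_d\to A_d^\star$ is onto.

In particular, if $(C_d)$ holds for all $d\neq0$, then $A^\star$ is a
graded Hopf quotient of $B$.
\end{Proposition}
\begin{proof}
Write $A=T(V)$ and $B=T(W)$, where $W$ is spanned by the given
generators. Let $A'$ and $B'$ be the Hopf subalgebras generated by the
elements of total degree $<m$. Then $A_d=A'_d\oplus V_d$ and
$B_d=B'_d\oplus W_d$.

By freeness, the given forms extend to algebra morphisms
$\phi:A'\to B^\star$ and $B'\to A^\star$. These are Hopf morphisms,
because~\eqref{eq:pairing} shows that they respect the coproducts of the
generators. We get Hopf pairings on $A'\times B$ and on $A\times B'$.
They agree on $A'\times B'$, since they induce two algebra morphisms
$A'\to B'^\star$ which agree on generators. Hence there is a form on
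$A_d\times B_d$ extending both, and \emph{its values on $V_d\times W_d$
can be chosen freely}. Every such form satisfies~\eqref{eq:pairing}.
Choose one for the moment.

As $\lambda$ is multiplicative and onto in lower degrees,
$\lambda(B'_d)$ is the module of decomposables of $A_d^\star$. So it is
enough to make $\lambda(W_d)$ generate $E:=Q(A^\star)_d$. Identify
$V_d^\star$ with the orthogonal of $A'_d$ in $A_d^\star$, and let $E'$
be its image in $E$. Let $w_1,\dots,w_{r_d}$ be the generators of $B$ of
degree $d$, the last $s_d$ being primitive. Let $x_i$ be the class of
$\lambda(w_i)$ in $E$, and put $t:=r_d-s_d$. For $i>t$, the form
$\lambda(w_i)$ vanishes on products by~\eqref{eq:pairing}, so that
$x_i\in E'$.

The algebra $B^\star$ is free, and $\phi$ is split injective in total
degrees $<m$. By Lemma~\ref{lem:inj}, $\phi:A'_d\to B_d^\star$ is split
injective. Its transpose $B_d\to A_d^\star/V_d^\star$ is onto, whence
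$E=\K x_1+\dots+\K x_t+E'$. Changing the form on $V_d\times W_d$ adds
arbitrary elements of $E'$ to the $x_i$. By $(C_d)$ and
Lemma~\ref{lem:lift}, this can be done so that the $x_i$ generate $E$.
\end{proof}

\subsubsection{The isomorphism}

\begin{Theorem}\label{thm:dual}
Over any commutative ring, there is an isomorphism of bigraded Hopf
algebras $\PM_k\to\PM_k^\star$ which sends $\FF_M$ to $\FF^\star_{M^T}$
for every balanced matrix $M$.
\end{Theorem}
\begin{proof}
By extension of scalars, it suffices to treat $\K=\Z$. Use the gradation
by weights $d=(n,\ell,u)$, where $n$ is the size, $\ell$ the number of
nonzero entries, and $u$ the number of nonsquare components. Take
$A=B=\PM_k$ with the generators of Theorem~\ref{thm:free}. By that
theorem, $Q(A^\star)_d$ is free of rank $r_d$. We build a Hopf pairing
with $\lambda$ onto, by induction on $|d|$.

For $u=0$, let $\langle\FF_{M'},\FF_M\rangle$ be $1$ if $M'=M^T$ and $0$
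otherwise. In these degrees, \eqref{eq:pairing} involves only balanced
matrices. It holds by~\eqref{eq:transpose} and
Proposition~\ref{prop:agree}.

For $u>0$, we check $(C_d)$ and apply Proposition~\ref{prop:step}. There
is nothing to check if no matrix has degree $d$. Otherwise take such a
matrix, and place its components along the diagonal: first those of
positive defect, then the square ones, and last those of negative
defect. The result is a $k$-packed matrix $M$ of degree $d$. A nontrivial
cut of $M$ falls between two consecutive components, so its left side
has positive total defect. Thus $M$ has no nontrivial square cut. It is
connected and $\FF_M$ is primitive, which gives $s_d\geq1$. Since $\Z$ is
$1$-stable, $(C_d)$ holds.

Finally, a surjection between free modules of the same finite rank is
bijective.
\end{proof}

\subsection{Bidendriform bialgebra structure}
We split the operations by the rule of~\cite{CGM15}. For nonempty
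matrices, $\FF_{M_1}\prec\FF_{M_2}$ (resp.\ $\FF_{M_1}\succ\FF_{M_2}$) is
the part of the product in which the last column comes from $M_1$
(resp.\ $M_2$). Likewise, $\Delta_\prec(\FF_M)$ (resp.\
$\Delta_\succ(\FF_M)$) is the sum over the nontrivial admissible cuts in
which the last row of $M$ is nonzero in $L$ (resp.\ $R$). Put
$\bar\Delta:=\Delta_\prec+\Delta_\succ$.

\begin{Theorem}\label{thm:bidend}
These operations make $\PM_k^+$ a bidendriform bialgebra in the sense
of~\cite{Foi07}.
\end{Theorem}
\begin{proof}
Sort the terms of a triple product according to the factor which gives
the last column. We get
\[
(a\prec b)\prec c=a\prec(bc),\qquad
(a\succ b)\prec c=a\succ(b\prec c),\qquad
(ab)\succ c=a\succ(b\succ c).
\]
Next, sort the factorizations $[L_1|L_2|L_3]$ into nonempty parts which
split no block, according to the part in which the last row is nonzero.
By Lemma~\ref{lem:blocks}(2), we get
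\begin{gather*}
(\Delta_\prec\otimes I)\Delta_\prec=(I\otimes\bar\Delta)\Delta_\prec,\qquad
(\Delta_\succ\otimes I)\Delta_\prec=(I\otimes\Delta_\prec)\Delta_\succ,\\
(\bar\Delta\otimes I)\Delta_\succ=(I\otimes\Delta_\succ)\Delta_\succ.
\end{gather*}
For $\epsilon,\eta\in\{\prec,\succ\}$, the four remaining axioms read
\begin{equation}\label{eq:compat}
  \Delta_\epsilon(a\mathbin{\eta}b)=
  \sum a_{(1)}b_{(1)}\otimes\bigl(a_{(2)}\mathbin{\eta}b_{(2)}\bigr).
\end{equation}
Here $\sum a_{(1)}\otimes a_{(2)}$ is $\Delta(a)$, while
$\sum b_{(1)}\otimes b_{(2)}$ is $\Delta_\prec(b)+b\otimes1$ if
$\epsilon$ is $\prec$, and $\Delta_\succ(b)+1\otimes b$ if $\epsilon$ is
$\succ$. Terms with a tensor factor of degree $0$ are omitted, and
$x\prec1=1\succ x=x$, $x\succ1=1\prec x=0$.

Consider a nontrivial admissible cut $[L\,|\,R]$ of
$M\in M_1\shuffle M_2$. The last row of $M$ comes from the last row of
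$M_2$, and the last column of $M$ is that of $R$. So $\epsilon$
restricts only the cut of $M_2$, and $\eta$ restricts only the second
shuffle in~\eqref{eq:bij}. The bijection in the proof of
Theorem~\ref{thm:hopf} therefore gives~\eqref{eq:compat}.
\end{proof}

\section{Related Hopf algebras}\label{sec:related}

\subsection{Links with known algebras}
The matrices which encode colored permutations and uniform block
permutations in \cite[Propositions~3.1 and~3.2]{CGM15} are balanced,
since their components are square matrices without zeros. The support
of an alternating sign matrix is balanced too. Indeed, all its rows and
columns have sum $1$, so the sum of the signed entries of a component
equals both its number of rows and its number of columns.

By Proposition~\ref{prop:agree}, $\Delta$ and $\Delta_0$ agree on these
three families. The three Hopf algebras, including that of
\cite[Theorem~4.1]{CGM15}, are thus unaffected by
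Proposition~\ref{prop:false}. They embed into $(\PM_k,\cdot,\Delta)$ by
the maps given there.

\subsection{Hopf subalgebras and quotients}
Over a field, the classification uses only freeness and cofreeness. It
applies to $\PM_k$ with any gradation by weights, and equally to
$\FQSym$.

\begin{Theorem}\label{thm:field}
Let $\K$ be any field, and let $A$ and $H$ be $\N^e$-graded Hopf
algebras, with $H$ free and cofree.
\begin{enumerate}
\item $A$ is a graded Hopf quotient of $H$ if and only if $A$ is cofree
and $\dim Q(A)_d\leq\dim Q(H)_d$ for all $d$.
\item $A$ embeds into $H$ if and only if $A$ is free and
$\dim\Prim(A)_d\leq\dim\Prim(H)_d$ for all $d$.
\end{enumerate}
\end{Theorem}
\begin{proof}
In~(1), the inequalities are clearly necessary, and cofreeness is
necessary by Corollary~\ref{cor:sub}. Conversely, since a field is
$0$-stable, Proposition~\ref{prop:step} applies to the pair
$(A^\star,H)$. Statement~(2) is~(1) for $A^\star$ and $H^\star$, because
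$Q(A^\star)$ is dual to $\Prim(A)$.
\end{proof}

\begin{Corollary}
Over a field of characteristic zero, $\WQSym$, $\PQSym$, and $\MQSym$
embed into $\PMN_1$ as graded Hopf algebras.
\end{Corollary}
\begin{proof}
These algebras are free~\cite{BZ09,NT07,DHT02}. It is enough to see that
their dimensions in degree $n$ are at most $g_{1,n}$. They are $1$ for
$n=1$, and $3$, $3$, $5$ for $n=2$. In general they are at most
$4^{n-1}n!$. For the first two algebras this follows from
$n^n\leq4^{n-1}n!$. For the third, a nonnegative integer matrix of sum
$n$ without null rows or columns is determined by its row sums, its
column sums, and a permutation. The bound is $96\leq252$ for $n=3$, and
$1536\leq40944$ for $n=4$. For $n\geq5$ it is at most $2^{(n-1)^2}$, and
we conclude by~\eqref{eq:count}.
\end{proof}

The many primitive generators of $\PMN_k$ allow us to go beyond fields.
The next theorem covers $\Z$, $\Z[q]$, and $\Z[q,t]$ for every $k$.

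\begin{Theorem}\label{thm:ring}
Let $\K$ be Noetherian of Krull dimension less than $k^4+4k^3$, and let
$A$ be an $\N$-graded Hopf algebra.
\begin{enumerate}
\item $A$ is a graded Hopf quotient of $\PMN_k$ if and only if $A$ is
cofree and $Q(A)_n$ is generated by $g_{k,n}$ elements for all $n\geq1$.
\item $A$ embeds into $\PMN_k$ if and only if $A$ is free and
$Q(A^\star)_n$ is generated by $g_{k,n}$ elements for all $n\geq1$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The conditions in~(1) are necessary by Theorem~\ref{thm:free} and
Corollary~\ref{cor:sub}. For the converse, apply
Proposition~\ref{prop:step} to $(A^\star,\PMN_k)$, with $r_n=g_{k,n}$.
We have $s_1=r_1$ and $s_2\geq k^4+4k^3$. For $n\geq3$,
\eqref{eq:count} gives $s_n\geq16k^5$. So $\K$ is $s_n$-stable for
$n\geq2$, and $(C_n)$ holds for all $n$. Statement~(2) follows by
duality and Theorem~\ref{thm:dual}.
\end{proof}

In other words, a cofree Hopf algebra which is a quotient of $\PMN_k$ as
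a graded algebra is also a quotient of it as a Hopf algebra.

\begin{Corollary}\label{cor:unique}
Over a principal ideal domain, every free and cofree graded Hopf algebra
with the Hilbert series of $\PMN_k$ is isomorphic to $\PMN_k$. This
applies to any graded coproduct making the algebra $\PMN_k$ a cofree
Hopf algebra. Over a field, the same holds for the bigradation.
\end{Corollary}
\begin{proof}
For a free $A$, the modules $Q(A)_d$ are free and their ranks are
determined by the Hilbert series. By Theorem~\ref{thm:ring} or
Theorem~\ref{thm:field}, $A$ is a quotient of $\PM_k$. The ranks agree,
so the surjection is bijective.
\end{proof}

Over a field of characteristic different from $2$, the statement for
$\PMN_k$ also follows from Theorem~\ref{thm:free} and~\cite{Foi12}.

\subsection{The role of the ground ring}
One would like Theorem~\ref{thm:ring} to hold over every ring. This is
not so, and its bound has the right order of magnitude. Put
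\begin{equation}
  m_k:=g_{k,2}-\binom{k}{2}=k^4+4k^3+\binom{k+1}{2}.
\end{equation}

\begin{Proposition}
Let $k\geq2$. The conclusions of Theorem~\ref{thm:ring} hold for every
Noetherian $\Q$-algebra of dimension less than $m_k$. They fail for some
Noetherian $\Q$-algebra of dimension $m_k$.
\end{Proposition}
\begin{proof}
Write $m:=m_k$ and $H:=\PMN_k$. Over $\Q$, the space $\Prim(H)_2$ has
dimension $g_{k,2}$ by Theorem~\ref{thm:free}. Its decomposable elements
form the span $\Lambda_H$ of the commutators of elements of degree $1$,
which has dimension $\binom k2$. Hence the free generators of degree $2$
can be chosen so that $s_2=m$. Since $16k^5\geq m$, the proof of
Theorem~\ref{thm:ring} gives the first statement.
\smallskip

For the second, take
$\K:=\mathbb{R}[c_0,\dots,c_m]/(c_0^2+\dots+c_m^2-1)$, of dimension $m$.
Let $\mathcal T$ be the module of the $b\in\K^{m+1}$ such that
$\sum_ib_ic_i=0$. Then $\mathcal T\oplus\K\simeq\K^{m+1}$. But
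$\mathcal T$ is not free, since a basis would trivialize the tangent
bundle of the sphere $S^m$, which is impossible for
$m>7$~\cite{BM58}. Let $A$ be freely generated by primitive elements
$x_1,\dots,x_k$ of degree $1$ and by $y_0,\dots,y_m$ of degree $2$, with
\[
  \Delta(y_i):=y_i\otimes1+c_i\,x_1\otimes x_2+1\otimes y_i.
\]
This coproduct is coassociative on the generators, so $A$ is a free
graded Hopf algebra.

We check the condition of Theorem~\ref{thm:ring}(2). It is clear in
degree $1$. The reduced coproduct $A_2\to A_1\otimes A_1$ has as image
the sum of the symmetric tensors and of $\K\,x_1\otimes x_2$, which is a
direct summand. Its kernel is $\Prim(A)_2=\Lambda_A\oplus\mathcal T$,
where $\Lambda_A$ is spanned by the $[x_i,x_j]$. As $\Lambda_A$ is free
of rank $\binom k2\geq1$, this kernel is free of rank $g_{k,2}$, and so
is its dual $Q(A^\star)_2$. The ranks $a_n$ of the free modules $A_n$
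satisfy $a_n=ka_{n-1}+(m+1)a_{n-2}$, with $m+1\leq4k^4$. Hence
$a_n\leq(3k^2)^n$, and for $n\geq3$ this is at most the
number~\eqref{eq:count}, so at most $g_{k,n}$.

Suppose that $A$ embeds into $H$. The embedding is bijective in
degree $1$, so it maps $\Lambda_A$ onto $\Lambda_H$. Since $\Prim(A)_2$
is a direct summand of $A_2$, the map $\Prim(A)_2\to\Prim(H)_2$ is split
injective, hence bijective by rank. Therefore
$\mathcal T\simeq\Prim(H)_2/\Lambda_H$. The latter module comes from a
$\Q$-vector space by extension of scalars. It is free, a contradiction.
\end{proof}

We have not determined the best bound for $k=1$, or for rings which do
not contain $\Q$.

\subsection{Universality}
All hypotheses on the ring and on the growth of $A$ disappear if the
gradation of $\PM_k$ may depend on $A$.

\begin{Theorem}\label{thm:universal}
Let $\K$ be any commutative ring, let $k\geq1$, and let $A$ be an
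$\N$-graded Hopf algebra. Then $A$ embeds into $\PM_k$ for some gradation
by weights if and only if $A$ is free. It is a graded Hopf quotient of
$\PM_k$ for some gradation by weights if and only if it is cofree.
\end{Theorem}
\begin{proof}
The conditions are necessary by Theorem~\ref{thm:free} and
Corollary~\ref{cor:sub}. Conversely, let $a_j$ be such that $A_j$ and
$A_j^\star$ are generated by $a_j$ elements. Choose integers
$1\leq n_1<n_2<\cdots$ with $2^{(n_j-1)^2}\geq a_j$. Give a component
with $p$ rows and $q$ columns the weight
$\min\{j\geq1:\max(p,q)\leq n_j\}$. A matrix of weight $w$ has at most
$w$ components, each with at most $n_w$ rows and at most $n_w$ columns.
So this is a gradation by weights.

The matrices of size $n_j$ with a single component have weight $j$, and
by~\eqref{eq:count} there are at least $a_j$ of them. They index
primitive free generators of both $\PM_k$ and $\PM_k^\star$. So the first
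alternative of $(C_j)$ holds in the two cases below. If $A$ is cofree,
Proposition~\ref{prop:step} applied to $(A^\star,\PM_k)$ gives a
surjection $\PM_k\to A$. If $A$ is free, the same proposition applied to
$(A,\PM_k^\star)$ gives a surjection $\PM_k^\star\to A^\star$, whose
transpose is an embedding $A\to\PM_k$.
\end{proof}

\begin{thebibliography}{AGGSZ25}

\bibitem[AGGSZ25]{AGGSZ25}
N.~Andrews, L.~Gagnon, F.~G\'elinas, E.~Schlums, and M.~Zabrocki,
\emph{When are Hopf algebras determined by integer sequences?},
arXiv:2505.06941.

\bibitem[AO08]{AO08}
M.~Aguiar and R.~C. Orellana,
\emph{The Hopf algebra of uniform block permutations},
J. Algebraic Combin. 28 (2008).

\bibitem[Bas64]{Bas64}
H.~Bass, \emph{$K$-theory and stable algebra},
Publ. Math. IH\'ES 22 (1964).

\bibitem[BM58]{BM58}
R.~Bott and J.~Milnor, \emph{On the parallelizability of the spheres},
Bull. Amer. Math. Soc. 64 (1958).

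\bibitem[BZ09]{BZ09}
N.~Bergeron and M.~Zabrocki,
\emph{The Hopf algebras of symmetric functions and quasi-symmetric
functions in non-commutative variables are free and co-free},
J. Algebra Appl. 8 (2009).

\bibitem[CGM15]{CGM15}
H.~Cheballah, S.~Giraudo, and R.~Maurice,
\emph{Hopf algebra structure on packed square matrices},
J. Combin. Theory Ser.~A 133 (2015). The numbering used here is that of
arXiv:1306.6605.

\bibitem[DHT02]{DHT02}
G.~Duchamp, F.~Hivert, and J.-Y. Thibon,
\emph{Noncommutative symmetric functions VI: free quasi-symmetric
functions and related algebras},
Internat. J. Algebra Comput. 12 (2002).

\bibitem[Foi07]{Foi07}
L.~Foissy,
\emph{Bidendriform bialgebras, trees, and free quasi-symmetric functions},
J. Pure Appl. Algebra 209 (2007).

\bibitem[Foi12]{Foi12}
L.~Foissy, \emph{Free and cofree Hopf algebras},
J. Pure Appl. Algebra 216 (2012).

\bibitem[Gas55]{Gas55}
W.~Gasch\"utz,
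\emph{Zu einem von B.~H. und H.~Neumann gestellten Problem},
Math. Nachr. 14 (1955).

\bibitem[Gir17]{Gir17}
S.~Giraudo, \emph{Operads in algebraic combinatorics}, arXiv:1712.03782.

\bibitem[MM65]{MM65}
J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras},
Ann. of Math. 81 (1965).

\bibitem[MR95]{MR95}
C.~Malvenuto and C.~Reutenauer,
\emph{Duality between quasi-symmetric functions and the Solomon descent
algebra}, J. Algebra 177 (1995).

\bibitem[NT07]{NT07}
J.-C. Novelli and J.-Y. Thibon,
\emph{Hopf algebras and dendriform structures arising from parking
functions}, Fund. Math. 193 (2007).

\bibitem[NT10]{NT10}
J.-C. Novelli and J.-Y. Thibon,
\emph{Free quasi-symmetric functions and descent algebras for wreath
products, and noncommutative multi-symmetric functions},
Discrete Math. 310 (2010).

\bibitem[YZ26]{YZ26}
B.-F. Yu and G.-S. Zhou,
\emph{A generalization of the Shirshov--Witt theorem}, arXiv:2612.08758.

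\end{thebibliography}

\end{document}
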